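\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\SM}{\mathfrak S_M}
\newcommand{\D}{\mathcal D}
\def\des{\mathsf{des}}
\def\maj{\mathsf{maj}}
\def\fmaj{\mathsf{fmaj}}
\def\ng{\mathsf{neg}}
\def\inv{\mathsf{inv}}
\def\pk{\mathsf{pk}}

\begin{document}

\begin{center}
{\Large\bf The $q$-analogues of $\gamma$-positivity for multiset permutations via Hadamard products}
\end{center}
\begin{center}
Claude\\
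Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Han, Jouhet and Zeng found $q$-$\gamma$-expansions of the $q$-Eulerian polynomials of types $A$ and $B$, and Ding, Wang and Yan recently interpreted their coefficients. We extend the expansions, the interpretations and the accompanying factorizations from $\{1,\dots,n\}$ to an arbitrary multiset. The argument treats both types at once and has three steps:
\begin{itemize}
\item prove a subtraction-free formula for the Hadamard product of any two suitably normalized elements of the $q$-$\gamma$-basis;
\item write the descent and major index series of signed multiset permutations as a Hadamard product of such elements;
\item match the product formula with the insertion of a block of equal letters into a word.
\end{itemize}
The first step is a $q$-analogue of a theorem of Br\"and\'en, Ferroni and Jochemko. It also gives $q$-$\gamma$-expansions of MacMahon's polynomials of $\{1^\mu,\dots,r^\mu\}$, whose coefficients are nonnegative for all $q>0$. We show that these coefficients lie in $\N[q]$ when $\mu$ is odd and either $\mu\le7$ or $r\le2$. For general odd $\mu$ this last property remains open.

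\section{Introduction}

Write $\N=\{0,1,2,\dots\}$ and $(z;q)_n=(1-z)(1-zq)\cdots(1-zq^{n-1})$. Let
\[
A_n(t,q)=\sum_{\pi\in\mathfrak S_n}t^{\des(\pi)}q^{\maj(\pi)}
\quad\text{and}\quad
B_n(t,q)=\sum_{\sigma\in\mathcal B_n}t^{\des_B(\sigma)}q^{\fmaj(\sigma)}
\]
be the $q$-Eulerian polynomials of Carlitz \cite{Car} and of Chow and Gessel \cite{CG}. The statistics are recalled in Section~2. Foata and Sch\"utzenberger \cite{FS} showed that $A_n(t,1)$ is \emph{$\gamma$-positive}, that is, a nonnegative combination of the polynomials $t^k(1+t)^{n-1-2k}$. See \cite{Ath} for a survey of this property. Its $q$-analogue reads as follows.

\begin{theorem}[Han, Jouhet and Zeng \cite{HJZ}]\label{thm-HJZ}
For $n\ge1$ there are $a_{n,k}(q),b_{n,k}(q)\in\N[q]$ with
\begin{align*}
A_n(t,q)&=\sum_{k=1}^{\lfloor (n+1)/2\rfloor}a_{n,k}(q)\,t^{k-1}(-tq^k;q)_{n+1-2k},\\
B_n(t,q)&=\sum_{k=0}^{\lfloor n/2\rfloor}b_{n,k}(q)\,t^{k}(-tq^{2k+1};q^2)_{n-2k}.
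\end{align*}
\end{theorem}

Expansions of this kind for other families were studied by Dilks \cite{Dil}. The question of what $a_{n,k}(q)$ and $b_{n,k}(q)$ count, raised in \cite{HJZ}, was answered recently by means of group actions on trees.

\begin{theorem}[Ding, Wang and Yan \cite{DWY}]\label{thm-DWY}
The polynomials $a_{n,k}(q)$ and $b_{n,k}(q)$, as well as the quotients
\[
\frac{a_{n,k}(q)}{(-q;q)_{k-1}}\qquad\text{and}\qquad\frac{b_{n,k}(q)}{(1+q)^k(-q;q^2)_k},
\]
enumerate explicit families of increasing binary trees by recursively defined statistics. In particular, the quotients lie in $\N[q]$.
\end{theorem}

Both theorems are proved by adding one letter at a time. On generating functions, adding a letter amounts to taking a \emph{Hadamard product}
\[
\sum_k f_kt^k*\sum_k g_kt^k=\sum_k f_kg_kt^k
\]
with one particular series. For $q=1$ much more is known. Br\"and\'en, Ferroni and Jochemko \cite{BFJ}, using a theorem of Wagner \cite{Wag}, proved that Hadamard products preserve $\gamma$-positivity of the numerator whenever the two symmetries are compatible. For $q=1$ the link between $\gamma$-coefficients, peaks and shuffles is also explained by enriched $P$-partitions \cite{Ste,Pet}.

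The aim of this paper is to establish a $q$-analogue of the theorem of \cite{BFJ}, with explicit structure constants, and to use it to extend Theorems \ref{thm-HJZ} and \ref{thm-DWY} to all multisets. Our product formula plays the role for the $q$-$\gamma$-basis that Stanley's shuffle theorem \cite{Sta} plays for the monomial basis. Its shape at $q=1$ was suggested by the coefficient formula for Hadamard products in \cite[Section~2]{BFJ}.

\section{Main results}

Let $M=\{1^{m_1},\dots,r^{m_r}\}$ be a multiset with all $m_i\ge1$, and let $n=m_1+\dots+m_r$. Denote by $\SM$ the set of permutations of $M$. Denote by $\mathcal B_M$ the set of words obtained from them by giving each letter a sign.

An index $1\le i<n$ is a \emph{descent} of $\sigma\in\mathcal B_M$ if $\sigma_i>\sigma_{i+1}$ or $\sigma_i=\sigma_{i+1}<0$. (Compare \cite{Tie}; a different convention is used in \cite{Lin}.) Let $\des(\sigma)$ and $\maj(\sigma)$ be the number and the sum of the descents, and let $\ng(\sigma)$ be the number of negative letters. Put $\fmaj=2\maj+\ng$. Let $\des_B(\sigma)$ be $\des(\sigma)+1$ if $\sigma_1<0$, and $\des(\sigma)$ otherwise. Define
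\[
A_M(t,q)=\sum_{\sigma\in\mathcal B_M}t^{\des(\sigma)}q^{\maj(\sigma)},\qquad
B_M(t,q)=\sum_{\sigma\in\mathcal B_M}t^{\des_B(\sigma)}q^{\fmaj(\sigma)}.
\]
For $M=\{1,\dots,n\}$ these are $2^nA_n(t,q)$ and $B_n(t,q)$.

We handle the two types together by means of the following parameters.
\[
\begin{array}{c|cccc}
 & p & \eps & \kappa & \pi_{n+1}\\\hline
\text{type }A & q & 1 & 1 & 0\\
\text{type }B & q^2 & 0 & 1/2 & \infty
\end{array}
\]
Thus $p^\kappa=q$ and $2\kappa=\eps+1$. We write $[z]=(1-p^z)/(1-p)$. Factorials $[k]!$ and Gaussian binomial and multinomial coefficients are in base $p$ unless another base is shown. For $\tau=(a,x,b,y,u,v,e)\in\N^7$, set
\begin{equation}\label{eq-eta}
\eta(\tau)=(b+u+x)v+uy+\tfrac12x(e+y).
\end{equation}

A \emph{peak} of $\pi\in\SM$ is a letter $\pi_i$ with $\pi_{i-1}\le\pi_i>\pi_{i+1}$, where $\pi_0=0$ and $\pi_{n+1}$ is given by the table. Let $\pk(\pi)$ be the number of peaks. The $n+1$ positions before, between and after the letters are the \emph{spaces} of $\pi$. A space is \emph{free} if it is not next to a peak and, in type $B$, is not the last space.

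\begin{definition}[The statistic $\lambda$ and the weight $\Omega$]\label{def-stat}
If $r=1$, set $\lambda(\pi)=0$ and $\Omega(\pi)=2^\eps$. If $r\ge2$, let $\hat\pi$ be obtained from $\pi$ by deleting all letters $r$. Call a space of $\hat\pi$ \emph{filled} if $\pi$ has a letter $r$ there. Reading from left to right, form three words and a set.
\begin{itemize}
\item $X$ has a letter for each free space of $\hat\pi$, namely $1$ if it is filled and $0$ if not. Let $X$ have $a$ zeros and $x$ ones.
\item $Y$ has a letter for each of the first $m_r-\eps$ copies of $r$, namely $1$ if it is a peak of $\pi$ and $0$ if not. Let $Y$ have $b$ zeros and $y$ ones.
\item $Z$ has a letter for each peak of $\hat\pi$, namely the number of filled spaces next to it. Let $Z$ have $v$ zeros, $e$ ones and $u$ twos.
\item $I\subseteq\{1,\dots,e\}$ contains $i$ if the $i$-th peak with exactly one filled space has that space on its right.
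\end{itemize}
With $\tau=(a,x,b,y,u,v,e)$ and $\inv$ the number of inversions, set
\begin{align*}
\lambda(\pi)&=\lambda(\hat\pi)+\eta(\tau)+\inv(X)+\inv(Y)+\inv(Z)+\sum_{i\in I}(u+x+i-\kappa),\\
\Omega(\pi)&=\Omega(\hat\pi)\,(-p^{1-\kappa};p)_{u+x}.
\end{align*}
\end{definition}

We shall see that $u+x=\pk(\pi)-\pk(\hat\pi)$, that $p^{\lambda(\pi)}$ is a nonnegative integer power of $q$, and that $\Omega(\pi)\in\N[q]$. A subscript $A$ or $B$ indicates the type. Our first result is the following.

\begin{theorem}\label{thm-main}
For every multiset $M$ of size $n\ge1$, we have
\begin{align*}
A_M(t,q)&=\sum_{k=1}^{\lfloor (n+1)/2\rfloor}a_{M,k}(q)\,t^{k-1}(-tq^k;q)_{n+1-2k},\\
B_M(t,q)&=\sum_{k=0}^{\lfloor n/2\rfloor}b_{M,k}(q)\,t^{k}(-tq^{2k+1};q^2)_{n-2k},
\end{align*}
where
\begin{align*}
a_{M,k}(q)&=(-q;q)_{k-1}\sum_{\pi\in\SM,\ \pk_A(\pi)=k}\Omega_A(\pi)\,q^{\lambda_A(\pi)},\\
b_{M,k}(q)&=(-q;q^2)_{k}\sum_{\pi\in\SM,\ \pk_B(\pi)=k}\Omega_B(\pi)\,q^{2\lambda_B(\pi)}.
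\end{align*}
Moreover, $a_{M,k}(q)\in2^r(-q;q)_{k-1}\N[q]$.
\end{theorem}

When $M=\{1,\dots,n\}$, each new letter creates at most one peak. A permutation with $k$ peaks therefore has $\Omega_A=2^k$ and $\Omega_B=(1+q)^k$. So Theorem~\ref{thm-main} contains Theorem~\ref{thm-HJZ} and both factorizations of Theorem~\ref{thm-DWY}, with permutations in place of trees.

\begin{example}
Take $M=\{1,1,2,2\}$ in type $B$. The word $\hat\pi=11$ has no peak and two free spaces.
\[
\begin{array}{c|cccccc}
\pi&1122&1221&1212&2211&2112&2121\\\hline
X&00&01&01&10&10&11\\
Y&00&01&10&01&10&11\\
\pk&0&1&1&1&1&2\\
2\lambda&0&1&3&3&5&4
\end{array}
\]
Hence $b_{M,0}=1$, $b_{M,1}=(1+q)^2(q+2q^3+q^5)$ and $b_{M,2}=q^4(1+q)^2(1+q^3)^2$. Note that $b_{M,2}/\big((1+q)^2(-q;q^2)_2\big)=q^4(1-q+q^2)$. So for multisets the weight $\Omega_B$ cannot be replaced by $(1+q)^k$.
\end{example}

We turn to the product formula behind Theorem~\ref{thm-main}. For $j,m\ge0$, let
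\[
H_{j,m}=\frac{t^j(-tqp^j;p)_m}{(t;p)_{m+2j+\eps+1}},\qquad G_{j,m}=(-q;p)_j\,H_{j,m}.
\]
A series is \emph{$q$-$\gamma$-positive of degree $d$} if it is an $\N[q]$-combination of the $H_{j,m}$ with $m+2j+\eps=d$. It is \emph{strongly $q$-$\gamma$-positive of degree $d$} if the same holds with $G_{j,m}$ in place of $H_{j,m}$. Theorem~\ref{thm-HJZ} gives the first property for $A_n(t,q)/(t;q)_{n+1}$ and $B_n(t,q)/(t;q^2)_{n+1}$, and Theorem~\ref{thm-DWY} gives the second.

Fix $j',m'\ge0$. Let $S(j,m;J)$ be the set of all $\tau=(a,x,b,y,u,v,e)\in\N^7$ with
\begin{equation}\label{eq-S}
a+x=m,\quad b+y=m',\quad u+v+e=j+j'+\eps,\quad j+u+x=J=j'+v+y.
\end{equation}
For such a $\tau$ we have
\begin{align*}
R&:=J-u-v=\tfrac12(e+x+y-\eps)\in\N,\\
\ell&:=m+m'+\eps+2(j+j'-J)=a+b+e.
\end{align*}
Define
\begin{equation}\label{eq-C}
C(j,m;J)=\sum_{\tau\in S(j,m;J)}p^{\eta(\tau)}\qb mx\qb{m'}y\qb{j+j'+\eps}{u,\,v,\,e}(-q;p)_R .
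\end{equation}
In type $A$ the number $x(e+y)=x(2R+1-x)$ is even. Hence $C(j,m;J)\in\N[q]$ in both types.

\begin{theorem}\label{thm-product}
For all $j,m,j',m'\ge0$, we have
\[
G_{j,m}*G_{j',m'}=\sum_{J}C(j,m;J)\,G_{J,\ell}.
\]
\end{theorem}

Only indices $J\ge\max(j,j')$ occur, and for these $(-q;p)_J/(-q;p)_{j'}\in\N[q]$. This gives the following.

\begin{corollary}\label{cor-closure}
Let $F$ be strongly $q$-$\gamma$-positive of degree $d$. If $F'$ is $q$-$\gamma$-positive (resp., strongly $q$-$\gamma$-positive) of the same type and of degree $d'$, then $F*F'$ has the same property, with degree $d+d'$.
\end{corollary}

Our last result concerns MacMahon's polynomial $E_M(t,q)=\sum_{\pi\in\SM}t^{\des(\pi)}q^{\maj(\pi)}$. Since $E_M(t,1)$ is palindromic only when all multiplicities agree (see \cite{CV}), we take $M=\{1^\mu,\dots,r^\mu\}$. Write $\mu=2g+\eps$, so that odd $\mu$ belongs to type $A$ and even $\mu$ to type $B$.

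\begin{theorem}\label{thm-Mac}
For $M=\{1^\mu,\dots,r^\mu\}$ and $n=r\mu$, we have
\[
E_M(t,p)=\sum_{k=0}^{\lfloor(n-\mu)/2\rfloor}c_k(q)\,t^k(-tqp^{g+k};p)_{n-\mu-2k},
\]
where the polynomials $c_k(q)$ have the following properties.
\begin{enumerate}
\item[(i)] $(-q;p)_g^{\,r-1}c_k(q)\in\N[q]$. In particular, $c_k(q)\ge0$ for all real $q>0$.
\item[(ii)] If $\mu$ is odd, then $c_k(q)\in\N[q]$ provided that $\mu\le7$ or $k\le g+2$. The second condition covers every $k$ when $r\le2$.
\end{enumerate}
\end{theorem}

The case $\mu=1$ is the type $A$ part of Theorem~\ref{thm-HJZ}. For $\mu=r=2$ one finds $c_1(q)=q^2(1+q^2)(1-q+q^2)$. So (ii) fails for even $\mu$, and in type $B$ the word ``strongly'' cannot be removed from the hypothesis on $F$ in Corollary~\ref{cor-closure}. For odd $\mu$ we expect the restrictions in (ii) to be unnecessary, but we have not proved this.

\begin{conjecture}\label{con}
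If $\mu$ is odd, then $c_k(q)\in\N[q]$ for all $r$ and $k$.
\end{conjecture}

Section~3 proves Theorem~\ref{thm-product}. Section~4 deduces Theorem~\ref{thm-main} by an insertion argument. Section~5 proves Theorem~\ref{thm-Mac} and reduces Conjecture~\ref{con} to the positivity of one explicit product.

\section{A product formula for the $q$-$\gamma$-basis}

Throughout this section $j'$ and $m'$ are fixed, and we compute over $\mathbb Q(q^{1/2})$. Write $\langle t^n\rangle F$ for the coefficient of $t^n$ in $F$, and put
\[
\Phi_{j,m}=\sum_JC(j,m;J)\,G_{J,\ell}.
\]
We show that $\Phi_{j,m}$ and $G_{j,m}*G_{j',m'}$ obey the same recurrence, and then that the solution is unique.

Let $\D F(t)=(F(t)-qF(pt))/(1-p)$. This operator multiplies the coefficient of $t^n$ by $[n+\kappa]$. The first lemma restates the recurrences of \cite{HJZ}. Here and below, a term with the factor $[0]$ is omitted.

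\begin{lemma}\label{lem-D}
We have $\D G_{j,m}=[j+\kappa]\,G_{j,m+1}+qp^j[m]\,G_{j+1,m-1}$.
\end{lemma}

\begin{proof}
Put $c=qp^j$, so that $p^{m+2j+\eps+1}=c^2p^m$. Use the convention $(z;p)_{-1}=1/(1-z/p)$. After removing the common factor
\[
\frac{(-q;p)_j\,t^j(-cpt;p)_{m-1}}{(1-p)(t;p)_{m+2j+\eps+2}},
\]
the claim becomes
\[
(1+ct)(1-c^2p^mt)-c(1+cp^mt)(1-t)=(1-c)(1+ct)(1+cp^mt)+c(1+c)(1-p^m)t.
\]
Both sides equal $(1-c)(1+c^2p^mt^2)+2c(1-cp^m)t$.
\end{proof}

\begin{lemma}\label{lem-commute}
We have $\D\Phi_{j,m}=[j+\kappa]\,\Phi_{j,m+1}+qp^j[m]\,\Phi_{j+1,m-1}$.
\end{lemma}

\begin{proof}
Let $N=j+j'+\eps$. For $\tau\in\N^7$ put $\tau!=[a]![x]![b]![y]![u]![v]![e]!$. For $\tau$ in one of the sets $S$, put $f(\tau)=p^{\eta(\tau)}(-q;p)_R/\tau!$. Then $C(j,m;J)=[m]![m']![N]!\sum_\tau f(\tau)$. Fix $J$ and let
\[
S_1=S(j,m;J),\quad S_2=S(j,m;J-1),\quad S_3=S(j,m+1;J),\quad S_4=S(j+1,m-1;J).
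\]
The set $S_4$ is empty if $m=0$. Apply Lemma~\ref{lem-D} to each term of $\Phi_{j,m}$, collect the terms with first index $J$, and divide by $[m]![m']![N]!$. It then suffices to prove
\begin{equation}\label{eq-four}
\sum_{S_1}[J+\kappa]f+qp^{J-1}\sum_{S_2}[a+b+e]f=[j+\kappa]\sum_{S_3}[m+1]f+qp^j\sum_{S_4}[N+1]f.
\end{equation}
We split the four brackets as follows:
\begin{align*}
\text{on }S_1:&\quad [J+\kappa]=[x]+p^x[j+\kappa]+qp^{j+x}[u],\\
\text{on }S_2:&\quad [a+b+e]=[b]+p^b[e]+p^{b+e}[a],\\
\text{on }S_3:&\quad [m+1]=[x]+p^x[a],\\
\text{on }S_4:&\quad [N+1]=[e]+p^e[v]+p^{e+v}[u].
\end{align*}
This turns \eqref{eq-four} into an identity with eleven parts. Let $\mathbf a,\mathbf x,\dots,\mathbf e$ be the unit vectors of $\mathbb Z^7$.

\medskip\noindent{\bf Step 1.} Six parts cancel in pairs. Each map below preserves $R$ and is a bijection between the nonzero terms of the two parts.
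\begin{itemize}
\item The $[j+\kappa]$-part of $S_1$ equals the $[a]$-part of $S_3$. The map is $\tau\mapsto\tau+\mathbf a$, which preserves $\eta$.
\item The $[x]$-part of $S_1$ equals the $[e]$-part of $S_4$. The map is $\tau\mapsto\tau-\mathbf x+\mathbf e$, which lowers $\eta$ by $v+\frac12(e+y-x+1)=j+\kappa$.
\item The $[a]$-part of $S_2$ equals the $[v]$-part of $S_4$. The map is $\tau\mapsto\tau-\mathbf a+\mathbf v$, which raises $\eta$ by $b+u+x=b+J-1-j$.
\end{itemize}

\noindent{\bf Step 2.} We index the other five parts by the set of all $\nu=(a,x,b,y,u,v,e)\in\N^7$ with
\[
a+x=m,\quad b+y=m',\quad u+v+e=N,\quad j+u+x+1=J=j'+v+y.
\]
For such a $\nu$, put $\rho=J-1-u-v$ and $c=qp^\rho$. Then $e+x+y=2(\rho+\kappa)$, so $\rho\ge-1$, and
\begin{equation}\label{eq-c}
c=p^{(e+x+y)/2},\qquad qp^j=cp^{v-x},\qquad qp^{J-1}=cp^{u+v}.
\end{equation}
Also $(-q;p)_{\rho+1}=(1+c)(-q;p)_\rho$, with the convention above when $\rho=-1$.

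The table lists, for each part, the tuple $\tau$ attached to $\nu$. The last column is the corresponding term of \eqref{eq-four}, computed with \eqref{eq-c} and divided by $c\,p^{v-x/2+\eta(\nu)}(-q;p)_\rho/\nu!$. All letters in the last four columns refer to $\nu$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\text{part}&\tau&R&\eta(\tau)-\eta(\nu)&\text{term}\\\hline
S_1,\ [u]&\nu+\mathbf u-\mathbf e&\rho&v+y-x/2&p^{v+y}[e]\\
S_2,\ [b]&\nu+\mathbf b-\mathbf y&\rho&v-u-x/2&p^v[y]\\
S_2,\ [e]&\nu+\mathbf e-\mathbf v&\rho+1&-b-u-x/2&(1+c)[v]\\\hline
S_3,\ [x]&\nu+\mathbf x&\rho+1&v+(e+y)/2&(1+c)[j+\kappa]\\
S_4,\ [u]&\nu+\mathbf u-\mathbf x&\rho&(y-e)/2&cp^{v-x}[x]
\end{array}
\]
Every nonzero term of each part occurs exactly once. If $\tau$ has a negative entry, the listed term is zero. So it remains to check that
\[
p^v[e+y]+(1+c)[v]=(1+c)[j+\kappa]+cp^{v-x}[x].
\]
By \eqref{eq-c}, both sides equal $(1+c-cp^v-c^2p^{v-x})/(1-p)$.
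\end{proof}

\begin{lemma}\label{lem-low}
We have $C(j,m;j)=\langle t^j\rangle G_{j',m'}$.
\end{lemma}

\begin{proof}
One form of the $q$-Chu--Vandermonde sum \cite{GR} is
\[
(zt;p)_{m'}=\sum_y\qb{m'}y\,t^y(z;p)_y(t;p)_{m'-y}.
\]
Taking $z=-qp^{j'}$ gives
\[
G_{j',m'}=\sum_y\qb{m'}y\frac{(-q;p)_{j'+y}\,t^{j'+y}}{(tp^{m'-y};p)_{2j'+\eps+y+1}}.
\]
With $v=j-j'-y$, the coefficient of $t^j$ is therefore
\[
\sum_y p^{(m'-y)v}\qb{m'}y\qb{j+j'+\eps}{v}(-q;p)_{j'+y}.
\]
This is \eqref{eq-C} for $J=j$, because then $u=x=0$, $R=j'+y$ and $\eta=bv$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-product}.}
Fix $n\ge0$ and let $\delta_{j,m}=\langle t^n\rangle(\Phi_{j,m}-G_{j,m}*G_{j',m'})$. Lemmas \ref{lem-D} and \ref{lem-commute} give
\begin{equation}\label{eq-delta}
[n+\kappa]\,\delta_{j,m}=[j+\kappa]\,\delta_{j,m+1}+qp^j[m]\,\delta_{j+1,m-1}.
\end{equation}
We prove that $\delta_{j,m}=0$ for all $m$, by downward induction on $j$. For $j>n$ both series are divisible by $t^{n+1}$. For $j=n$ the claim follows from Lemma~\ref{lem-low}, since $\langle t^n\rangle G_{n,i}=(-q;p)_n$ for all $i$.

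Let $j<n$. By induction and \eqref{eq-delta},
\[
\delta_{j,m}=\theta^m\delta_{j,0},\qquad\text{where }\theta=\frac{1-qp^n}{1-qp^j}.
\]
On the other hand, for large $m$ the quantity $\delta_{j,m}$ is a polynomial in $p^m$ whose coefficients do not depend on $m$. Indeed, only $J\le n$ contributes, and $C(j,m;J)$ depends on $m$ only through the factors $\qb mx$ with $x\le n$. Moreover, $\langle t^n\rangle G_{J,i}$ is a polynomial in $p^i$ by the $q$-binomial theorem.

So for large $m$, the sequence $\theta^m\delta_{j,0}$ is a linear combination of the geometric sequences with ratios $1,p,p^2,\dots$. The ratio $\theta$ is not among these, since $\theta\ne1$ and $\theta$ takes the value $1$ at $q=0$. Geometric sequences with distinct nonzero ratios are linearly independent. Hence $\delta_{j,0}=0$, which completes the induction. \qed

\section{Inserting a block of equal letters}

Let $F_M=A_M(t,q)/(t;q)_{n+1}$ in type $A$, and $F_M=B_M(t,q)/(t;q^2)_{n+1}$ in type $B$. The first lemma uses the standard method of $P$-partitions \cite{Sta}.

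\begin{lemma}\label{lem-Had}
We have $F_M=2^{\eps r}\,G_{0,m_1-\eps}*\dots*G_{0,m_r-\eps}$.
\end{lemma}

\begin{proof}
For $\sigma\in\mathcal B_M$, consider the sequences $k\ge k_1\ge\dots\ge k_n\ge0$ with $k_i>k_{i+1}$ at every descent $i$. In type $B$ require also that $k>k_1$ if $\sigma_1<0$. Give such a sequence the weight $t^kp^{k_1+\dots+k_n}$, multiplied by $q^{\ng(\sigma)}$ in type $B$. Summing over the successive differences shows that the total weight is the term of $\sigma$ in $F_M$.

For fixed $k$, pass to the multiset of pairs $(\sigma_i,k_i)$. We obtain, once each, the multisets of pairs with second entries in $\{0,\dots,k\}$ such that:
\begin{itemize}
\item the absolute values of the first entries form $M$;
\item no pair with negative first entry is repeated;
\item in type $B$, no pair with negative first entry has second entry $k$.
\end{itemize}
The inverse map sorts the pairs by decreasing second entry, and then by increasing first entry. The conditions and the weights factor over the absolute values $1,\dots,r$. Hence $F_M$ is the Hadamard product of the series $F_{\{i^{m_i}\}}$.

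For $M=\{1^m\}$, the index $i$ is a descent exactly when $\sigma_{i+1}<0$. Thus $A_M=2(-tq;q)_{m-1}$ and $B_M=(-tq;q^2)_m$. In both types this says that $F_M=2^\eps G_{0,m-\eps}$.
\end{proof}

Now let $r\ge2$, and take $j'=0$ and $m'=m_r-\eps$ in \eqref{eq-S}. Fix a permutation $\hat\pi$ of $\{1^{m_1},\dots,(r-1)^{m_{r-1}}\}$ with $j+\eps$ peaks. No two peaks are adjacent, and in type $B$ the last letter is not a peak. So $\hat\pi$ has $m=n-m_r-2j-\eps$ free spaces.

\begin{lemma}\label{lem-insert}
Let $\pi$ run over the words in $\SM$ that have $J+\eps$ peaks and reduce to $\hat\pi$ when the letters $r$ are deleted. Then
\[
\sum_\pi\Omega(\pi)p^{\lambda(\pi)}=2^\eps\,C(j,m;J)\,\Omega(\hat\pi)p^{\lambda(\hat\pi)}.
\]
\end{lemma}

\begin{proof}
We use the notation of Definition~\ref{def-stat}. A letter of $\hat\pi$ next to a filled space is not a peak of $\pi$. Every other letter of $\hat\pi$ keeps its neighbours, and hence its status. The peaks of $\pi$ equal to $r$ are the last letters in the filled spaces, except for the last space in type $B$. There are $x+2u+e$ of them. In type $A$ the last copy of $r$ is always a peak. Therefore
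\begin{equation}\label{eq-count}
x+2u+e=y+\eps,\qquad J=v+y,\qquad u+v+e=j+\eps.
\end{equation}
Together with $a+x=m$ and $b+y=m'$, these equations are equivalent to \eqref{eq-S}. In particular, $u+x=J-j$.

Conversely, take any $X,Y,Z$ whose letter counts $\tau$ lie in $S(j,m;J)$, and any $I\subseteq\{1,\dots,e\}$. The data $X,Z,I$ select $y+\eps$ spaces of $\hat\pi$. Cut the word $r^{m_r}$ after each copy marked $1$ in $Y$. In type $A$ this gives $y+1$ nonempty pieces. In type $B$ it gives $y$ nonempty pieces and a possibly empty remainder. Put the pieces in the selected spaces, in order, and put the remainder in the last space. This inverts the map $\pi\mapsto(X,Y,Z,I)$.

For fixed $\tau$, summing $p^{\inv}$ over $X$, $Y$ and $Z$ produces the three Gaussian coefficients in \eqref{eq-C}. The sum over $I$, multiplied by the new factor of $\Omega$, is
\[
(-p^{1-\kappa};p)_{u+x}\prod_{i=1}^e\big(1+p^{u+x+i-\kappa}\big)=(-p^{1-\kappa};p)_{u+x+e}.
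\]
By \eqref{eq-count} we have $u+x+e=R+\eps$, so this equals $2^\eps(-q;p)_R$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-main}.}
We claim that
\[
F_M=\sum_{\pi\in\SM}\Omega(\pi)p^{\lambda(\pi)}\,G_{\pk(\pi)-\eps,\ n+\eps-2\pk(\pi)}.
\]
For $r=1$ the only word has $\eps$ peaks, and the claim is Lemma~\ref{lem-Had}. For $r\ge2$, take the Hadamard product of the claim for $r-1$ with $2^\eps G_{0,m_r-\eps}$. The left side becomes $F_M$ by Lemma~\ref{lem-Had}. The right side takes the required form by Theorem~\ref{thm-product} and Lemma~\ref{lem-insert}.

Multiplying the claim by $(t;p)_{n+1}$ gives both expansions. Finally, in type $A$, the series $2^{-r}F_M$ is strongly $q$-$\gamma$-positive by Lemma~\ref{lem-Had} and Corollary~\ref{cor-closure}. This is the last assertion of the theorem. \qed

\section{The $\gamma$-coefficients of MacMahon's polynomials}

Let $M=\{1^\mu,\dots,r^\mu\}$ with $\mu=2g+\eps$. MacMahon's identity \cite{Mac} says that $E_M(t,p)/(t;p)_{n+1}$ is the $r$-th Hadamard power of $1/(t;p)_{\mu+1}$. Equivalently,
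\begin{equation}\label{eq-Mac}
\frac{t^gE_M(t,p)}{(t;p)_{n+1}}=\underbrace{H_{g,0}*\dots*H_{g,0}}_{r}.
\end{equation}

For the three lemmas below we work in type $A$ and write $(-q)_i=(-q;q)_i$. Theorem~\ref{thm-product} with $(j',m')=(g,0)$ becomes
\begin{equation}\label{eq-W}
H_{j,m}*H_{g,0}=\sum_J\sum_{\tau\in S(j,m;J)}q^{\eta(\tau)}\qb mx\,W\,H_{J,\ell},
\qquad W=\qb{N}{u,\,v,\,e}\frac{(-q)_R(-q)_J}{(-q)_j(-q)_g}.
\end{equation}
Here $N=j+g+1=u+v+e$, and \eqref{eq-S} gives
\begin{equation}\label{eq-par}
g=R+u,\qquad j=R+v-x,\qquad J=R+u+v,\qquad e=2R+1-x.
\end{equation}
To divide by $(-q)_j(-q)_g$ without losing positivity, we use the following criterion.

\begin{lemma}[Gatzweiler, Levic\'an-Santib\'a\~nez and Yoshida {\cite[Section 3]{GLY}}]\label{lem-GLY}
Let $a_1,\dots,a_s$ and $b_1,\dots,b_s$ be positive integers. Suppose that for every $K\subseteq\{1,\dots,s\}$, at least $|K|$ of the $a_i$ lie in the additive semigroup generated by $\{b_k:k\in K\}$. Then $\prod_i(1-q^{a_i})/(1-q^{b_i})\in\N[q]$.
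\end{lemma}

Under this hypothesis the quotient is the Hilbert series of a weighted complete intersection. The hypothesis holds if every additive submonoid of $\N$ contains at least as many of the $a_i$ as of the $b_i$, counted with multiplicity.

\begin{lemma}\label{lem-small}
If $v\le j$, then $W\in\N[q]$.
\end{lemma}

\begin{proof}
By \eqref{eq-par}, the hypothesis means that $x\le R$. Write each factor $1+q^i$ as $(1-q^{2i})/(1-q^i)$. Then $W$ has the form in Lemma~\ref{lem-GLY}. Let $\Gamma\ne\{0\}$ be a submonoid of $\N$. Let $h(k)$ count the $i\in\{1,\dots,k\}$ with $i\in\Gamma$, and let $o(k)$ count those with $i\notin\Gamma$ and $2i\in\Gamma$. We must show that
\[
\Delta=h(N)-h(u)-h(v)-h(e)+o(R)+o(J)-o(j)-o(g)\ge0.
\]

Fix $R$ and $x$, and regard $\Delta$ as a function of $(u,v)\in\N^2$ through \eqref{eq-par}. The part that depends on $v$ is $h(N)-h(v)+o(J)-o(j)$. Since $x\le R$, we have $v\le j\le J\le N$. So this part counts the $i\in(v,N]$ such that either $i\in\Gamma$, or $i\in(j,J]$ and $2i\in\Gamma$. Adding an element of $\Gamma$ to $v$ translates both intervals by that element, and this cannot decrease the count.

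The same reasoning applies to $u$, with the intervals $(g,J]\subseteq(u,N]$. We may therefore assume that $u$ and $v$ are smaller than every positive element of $\Gamma$. Then $h(u)=h(v)=0$. Since $J\ge\max(j,g)$,
\[
\Delta\ge h(N)-h(e)-\big(o(\min(j,g))-o(R)\big).
\]
If $R<i\le\min(j,g)$ and $2i\in\Gamma$, then $e\le2R+1<2i\le j+g<N$. So $2i$ is counted by $h(N)-h(e)$. Hence $\Delta\ge0$.
\end{proof}

\begin{lemma}\label{lem-large}
Suppose that $v>j$, and put $s=v-j-1$ and $w=u+e$, so that $s+w=g$. If $\min(s,w)\le1$, then $W\in\N[q]$.
\end{lemma}

\begin{proof}
We have $R=g-u\ge s$ and $W=\qb wu\frac{(-q)_R}{(-q)_s}\,P$, where
\begin{equation}\label{eq-P}
P=\qb{v+w}{w}\frac{(-q)_s\,(-q)_{v+s+w}}{(-q)_{s+w}\,(-q)_{v-s-1}}.
\end{equation}
It suffices to show that $P\in\N[q]$. This is clear if $w=0$. If $s=0$, then $P=(1+q^v)\qb{v+w}w_{q^2}$. Two cases remain.

\medskip\noindent{\bf Case 1: $s=1$.} Since $(1+q^v)(1+q^{v+w+1})=(1+q^{2v+w+1})+q^v(1+q^{w+1})$, we have
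\[
P=(1+q^{v-1})(1+q)\left(q^v\qb{v+w}w_{q^2}+U_v\right),\qquad U_v=\frac{1+q^{2v+w+1}}{1+q^{w+1}}\qb{v+w}w_{q^2}.
\]
The $q$-binomial theorem gives
\[
\sum_{v\ge0}U_vz^v=\frac{1-zq^{w+1}}{(z;q^2)_{w+2}}.
\]
If $w$ is odd, the numerator cancels a factor of the denominator. If $w$ is even, then
\[
(1+q)(1-zq^{w+1})=(1-zq^{w+2})+q(1-zq^w),
\]
and each summand cancels a factor of the denominator. In both cases $(1+q)U_v\in\N[q]$.

\medskip\noindent{\bf Case 2: $w=1$.} Put $d=s+1$. Then
\[
P=\frac{[v+1]}{1+q^d}\prod_{i=v-s}^{v+s+1}(1+q^i).
\]
The product runs over $2d$ consecutive positive integers, so one of them is $ld$ with $l$ odd. If $ld=v+1$, then $[v+1](1+q^{ld})/(1+q^d)=[d](1+q^{2d}+\dots+q^{2d(l-1)})$, and we are done.

Otherwise, combine $[v+1](1+q^{v+1})=[2v+2]$ with $(1+q^{ld})/(1+q^d)$. This gives $[2v+2]\sum_{i=0}^{l-1}(-q^d)^i$. Its coefficient of $q^k$ is the sum of $(-1)^i$ over those $0\le i\le l-1$ with $k-2v-2<id\le k$. Since $ld\le2v+2$, this interval of indices is empty or contains one of the even numbers $0$ and $l-1$. So the coefficient is $0$ or $1$.
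\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-Mac}.}
By Theorem~\ref{thm-product}, the right side of \eqref{eq-Mac} is a combination $\sum_{k\ge0}c_k(q)H_{g+k,\,n-\mu-2k}$. This is the stated expansion. The $c_k(q)$ are polynomials because the expansion is unitriangular in $t$. Multiplying \eqref{eq-Mac} by $(-q;p)_g^{\,r-1}$ replaces $r-1$ of the factors by $G_{g,0}$. So (i) follows from Corollary~\ref{cor-closure}.

For (ii), apply \eqref{eq-W} $r-1$ times. This writes $c_k(q)$ as an $\N[q]$-combination of products of factors $W$, each with $g\le j\le J\le g+k$. The factors with $v\le j$ lie in $\N[q]$ by Lemma~\ref{lem-small}. Consider a factor with $v>j$. If $\mu\le7$, then $s+w=g\le3$. If $k\le g+2$, then $s=J-g-j-1\le k-g-1\le1$. In either case $\min(s,w)\le1$, and Lemma~\ref{lem-large} applies. \qed

\medskip
The proof shows that Conjecture~\ref{con} would follow if the product \eqref{eq-P} lay in $\N[q]$ for all $s,w\ge2$ and $v>s$. Lemma~\ref{lem-GLY} alone cannot give this. For $s=w=2$ and $v=9$, its hypothesis fails for the semigroup generated by $6$ and $9$.

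\end{document}
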